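# Point vortices with circulation ratio −2 and Gram determinants of special polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary configurations of point vortices with circulations 2 and −1 in a background flow are considered. Gram determinants of eigenfunctions of a third order operator are shown to play the part that Wronskians of classical orthogonal polynomials play for circulations ±1. In the quadrupole flow they give an infinite family of equilibria built from Hermite polynomials. For periodic configurations in a uniform stream, with or without a fixed row of vortices of circulation 1/2 or 3/2, every equilibrium is proved to arise from a finite chain of Darboux transformations. For nonresonant streams all vortex streets are listed, and their families correspond to partitions into distinct parts. This answers a question of Loutsenko and Yermolayeva.

## 1. Introduction

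Point vortices with circulations $\Gamma_j$ at points $x_j$ of the complex plane move in a background flow $W$ according to
$$2\pi i\,\frac{dx_l^*}{dt}=\sum_{j\ne l}\frac{\Gamma_j}{x_l-x_j}+W(x_l).\tag{1}$$
In an equilibrium the right-hand sides vanish, and one may look for polynomials with roots at the vortices. Demina and Kudryashov [1] treated the flows $U/(2R)+\Gamma_lR'/(4R)$, where $\deg R\le2$ and $\deg U\le1$. They reduced the problem with arbitrary circulations to one bilinear equation, and showed that neighbouring Wronskians of classical orthogonal polynomials solve it; see also [2, 3]. Periodic configurations were constructed in [4] and classified in [5]. These solutions come from second order operators. An unshared simple root of a Wronskian carries circulation ±1, so other circulations occur only where roots merge.

The circulation ratio −2 is well understood in the plane without a flow. The equilibria were found in [6], extended by a third species in [7], related to the Sawada–Kotera and Kaup–Kupershmidt equations in [8], and obtained from third order operators in [9]. In the last section of [9], Loutsenko and Yermolayeva leave the periodic problem open. They report only short terminating sequences, and expect that Darboux transformations give no infinite ones.

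In this article we put the flow into the potential of a third order operator and use seeds with nonzero eigenvalues. This gives the following results.

1. In the quadrupole flow, Gram determinants of combinations of Hermite polynomials give equilibria with arbitrarily many vortices and with circulation ratio −2 at simple roots (Theorem 4.1).
2. For periodic configurations with circulations 2 and −1 in a uniform stream of any velocity, Darboux transformations give *all* equilibria. The same holds when a row of vortices of circulation 1/2 or 3/2 is held fixed (Theorem 3.2).
3. For nonresonant velocities we list these equilibria. Free streets form one continuous family for each partition into distinct parts (Theorem 4.2). With a fixed row, the solutions are determinants of terminating ${}_3F_2$ series, which deform the squares of Gegenbauer polynomials (Theorem 4.4).

The transformation of Theorem 2.1 and the soliton formulas it produces are known in the theory of the Kaup–Kupershmidt equation [10, 11, 12]. We include a proof because we need its action on a bilinear form. Deducing Darboux equivalence from trivial monodromy is an idea of [13, 14], developed for second order operators most recently in [15]. Finitely many elementary eigenfunctions were used as seeds for sextic potentials in [16]. The uniqueness argument in Theorem 4.2 follows an idea of Gasymov [17].

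Section 2 treats the transformations and the factorization of intertwining operators. Section 3 applies them to vortices and proves completeness. Section 4 contains the explicit solutions.

## 2. Darboux transformations for a third order equation

Primes and $D$ denote differentiation in $x$. For a potential $u$ we put
$$L=D^3-2uD-u',\qquad B(\phi,\psi)=\phi\psi''+\phi''\psi-\phi'\psi'-2u\phi\psi .$$
The formal adjoint of $L$ is $L^\dagger=-L$, and $B(\phi,\psi)'=\phi L\psi+\psi L\phi$. Let $E_\lambda$ be the space of solutions of $L\psi=\lambda\psi$ near a regular point. Then $B$ is a constant nondegenerate pairing of $E_\lambda$ with $E_{-\lambda}$. We call $y$ *isotropic* if $B(y,y)=0$.

Take a column $\phi$ of *seeds* $\phi_i\in E_{\lambda_i}$, $i=1,\dots,\ell$, and a symmetric matrix $\Omega$ such that
$$\Omega_{ij}'=\phi_i\phi_j,\qquad B(\phi_i,\phi_j)=(\lambda_i+\lambda_j)\Omega_{ij},\qquad \tau=\det\Omega\not\equiv0.\tag{2}$$
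When $\lambda_i+\lambda_j\ne0$, the second relation defines $\Omega_{ij}$ and implies the first. For $\psi\in E_\lambda$ with $\lambda\ne-\lambda_i$ we set
$$\tilde u=u-\tfrac32(\log\tau)'',\qquad \eta=\Omega^{-1}\phi,\qquad T\psi=\psi-\eta\cdot\omega_\psi,\qquad (\omega_\psi)_i=\frac{B(\phi_i,\psi)}{\lambda+\lambda_i}.$$
Objects attached to $\tilde u$ carry a tilde.

**Theorem 2.1.** *We have $\tilde L\eta_i=-\lambda_i\eta_i$ and $\tilde B(\eta_i,\eta_j)=(\lambda_i+\lambda_j)(\Omega^{-1})_{ij}$. If $\psi\in E_\lambda$, $\chi\in E_\mu$ and $\lambda,\mu\ne-\lambda_i$, then $T\psi\in\tilde E_\lambda$ and*
$$\tilde B(T\psi,T\chi)=B(\psi,\chi)-(\lambda+\mu)\,\omega_\psi\cdot\Omega^{-1}\omega_\chi.\tag{3}$$
*In particular, for $\lambda\neq\pm\lambda_i$ the map $T:E_\lambda\to\tilde E_\lambda$ is an isomorphism that preserves the pairing.*

**Proof.** Let $\rho=\tau'/\tau=\eta\cdot\phi$. From $\eta'=\Omega^{-1}\phi'-\rho\eta$ we get $\eta'\cdot\phi=(\rho'-\rho^2)/2$. Also $\tilde L=L+3\rho'D+\frac32\rho''$. For any function $\psi$ and any column $\omega$ with $\omega'=\phi\psi$, the Leibniz rule now gives
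$$\tilde L(\psi-\eta\cdot\omega)=L\psi-\eta\cdot B(\phi,\psi)-\omega\cdot\tilde L\eta.\tag{4}$$
Take $\psi=\phi_i$, and let $\omega$ be the $i$th column of $\Omega$. The left side vanishes, and (2) yields $\sum_j\Omega_{ij}(\tilde L\eta_j+\lambda_j\eta_j)=0$. Hence $\tilde L\eta_j=-\lambda_j\eta_j$. Taking $\omega=\omega_\psi$ in (4) then gives $\tilde LT\psi=\lambda T\psi$.

The value of $B$ at a point depends on the 2-jets of its arguments. Define
$$J(\psi,\psi',\psi'')=\bigl(\psi,\ \psi'-\rho\psi,\ \psi''-\rho\psi'-\tfrac12(3\rho'-\rho^2)\psi\bigr).$$
Substitution shows that $\tilde B(J\psi,J\psi)=B(\psi,\psi)$. The jet of $\psi-\eta\cdot\omega$ is $J\psi$ minus the combination of the jets of the $\eta_i$ with coefficients $\omega_i$. The choice $\psi=\phi_i$ shows that the column of jets of $\eta$ is $\Omega^{-1}J\phi$. Hence the jet of $T\psi$ is $J\psi-(\Omega^{-1}\omega_\psi)\cdot J\phi$. Expanding bilinearly and using (2), we obtain both formulas for $\tilde B$. ∎

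We shall use the following *composition rule*. Suppose that $\lambda_i+\lambda_j\ne0$ for $i\ne j$ and that the principal minors of $\Omega$ are nonzero. Apply the transformation with some of the seeds. By (3) and the identity
$$T\psi\,T\chi=\psi\chi-(\omega_\psi\cdot\Omega^{-1}\omega_\chi)',$$
the Schur complement of their block satisfies (2) for the images of the remaining seeds. So the transformation can be performed one seed at a time, in any order. If seed $i$ is taken last, then $\eta_i$ is the function $\phi/\tau$ of the last step, and is therefore nonzero.

A transformation with one seed is called *elementary*. It is described by the third order operator
$$S_1\psi=(L+\lambda_1)\psi-\eta B(\phi,\psi),$$
which equals $(\lambda+\lambda_1)T$ on $E_\lambda$. Thus $\tilde LS_1=S_1L$.

More generally, let a differential operator $S$ satisfy $\hat LS=SL$, where $\hat L$ has potential $\hat u$. Then $S^\dagger\hat L=LS^\dagger$ and
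$$\hat B(S\psi,\chi)=B(\psi,S^\dagger\chi),\qquad \psi\in E_\lambda,\quad\chi\in\hat E_{-\lambda}.\tag{5}$$
Indeed, write $\chi S\psi-\psi S^\dagger\chi=[\psi,\chi]'$. For arbitrary functions, the bilinear differential expressions $\hat B(S\psi,\chi)-B(\psi,S^\dagger\chi)$ and $[L\psi,\chi]+[\psi,\hat L\chi]$ have the same derivative, so they coincide. The second vanishes for opposite eigenvalues. From (3) and (5) we get
$$S_1^\dagger S_1=\lambda_1^2-L^2,\qquad S_1S_1^\dagger=\lambda_1^2-\tilde L^2.\tag{6}$$

Let $\mathcal K$ be the field of rational functions of $z=e^x$. A function $\phi$ is *quasi-rational* if $\phi'/\phi\in\mathcal K$. An elementary transformation is *admissible* if $\phi$ and $\tau$ are quasi-rational. By (6), an admissible $T$ and its inverse preserve quasi-rationality on $E_\lambda$ for $\lambda\ne\pm\lambda_1$.

**Theorem 2.2.** *Let $u,\hat u\in\mathcal K$. Let $S\ne0$ have coefficients in $\mathcal K$ and satisfy $\hat LS=SL$ and $S^\dagger S=h(L)$, where $h$ is a polynomial. If $h(\lambda_0)=0$, then for $\lambda_1=\lambda_0$ or $\lambda_1=-\lambda_0$ either*

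- *$S=S_2(L-\lambda_1)$, or*
- *$S=S_2S_1$, where $S_1$ is an admissible elementary operator with eigenvalue $\lambda_1$.*

*The operator $S_2$ satisfies the same hypotheses, with $h$ replaced by $h/(\lambda_0^2-\lambda^2)$ and, in the second case, $L$ replaced by $\tilde L$. Consequently $\hat u$ is obtained from $u$ by a finite chain of admissible elementary transformations.*

**Proof.** The polynomial $h$ is even, since $S^\dagger S$ is self-adjoint. Also $SS^\dagger=h(\hat L)$. If $S$ annihilates $E_{\lambda_0}$ or $E_{-\lambda_0}$, we are in the first case. Assume that it annihilates neither.

By (5), the spaces $SE_{\lambda_0}$ and $SE_{-\lambda_0}$ are orthogonal, so one of them is a line. Choose the sign of $\lambda_1$ so that $SE_{-\lambda_1}$ is a line, and let $K$ be the two-dimensional kernel of $S$ in $E_{-\lambda_1}$. By (5), the annihilator of $K$ is the line $S^\dagger\hat E_{\lambda_1}=\mathbb C\phi\subset E_{\lambda_1}$. Since $SS^\dagger=h(\hat L)$, we have $S\phi=0$.

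If $\lambda_1\ne0$, the operator $S_1$ with seed $\phi$ has kernel $K\oplus\mathbb C\phi$. Hence it divides $S$ on the right.

If $\lambda_1=0$, then $\phi\in K$, so $\phi$ is isotropic. Take holomorphic families $\psi(\lambda)=\phi+\lambda\chi+\cdots$ and $\xi(\lambda)$ in $E_\lambda$. Then $L\chi=\phi$, $S\chi\in\hat E_0$, and
$$\hat B\bigl(S\psi(\lambda),S\xi(-\lambda)\bigr)=h(\lambda)B\bigl(\psi(\lambda),\xi(-\lambda)\bigr),\qquad h(\lambda)=O(\lambda^2).$$
The terms of order $\lambda$ show that $S\chi$ is orthogonal to the isotropic line $SE_0$. For $\xi=\psi$, the terms of order $\lambda^2$ show that $S\chi$ is isotropic. In a nondegenerate space of dimension three this forces $S\chi\in SE_0$. Changing $\chi$ by an element of $E_0$, we may assume that $S\chi=0$. Put $\tau=B(\phi,\chi)$, so that $\tau'=\phi^2$. The corresponding $S_1$ has kernel $K\oplus\mathbb C\chi=\ker S\cap L^{-1}(\mathbb C\phi)$, and again it divides $S$.

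The class of solution spaces of operators over $\mathcal K$ is closed under sums, intersections, and images and preimages by such operators. Hence $\phi$ is quasi-rational and $S_1$ has coefficients in $\mathcal K$. Its coefficient of $D^2$ is $-\tau'/\tau$, so the transformation is admissible.

The statement about $S_2^\dagger S_2$ follows by cancellation, using (6) in the second case. After finitely many steps $h$ is constant. Then the remaining operator is a constant, and the two potentials agree. ∎

## 3. Point vortices in a background flow

To a configuration we attach the functions
$$y=e^{\int W dx}\prod_j(x-x_j)^{\Gamma_j},\qquad f=y'/y,\qquad u=f'+f^2/2.$$
For a $2\pi i$-periodic configuration, $x-x_j$ is replaced by $\sinh\frac{x-x_j}2$. Put $\xi=x-x_l$ and write $f=\Gamma_l/\xi+f_0+O(\xi)$. Then $f_0$ is the right-hand side of (1), and
$$u=\frac{\Gamma_l(\Gamma_l-2)}{2\xi^2}+\frac{\Gamma_lf_0}{\xi}+O(1).\tag{7}$$
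Thus a vortex is at rest exactly when $u$ has no residue there. For an arbitrary potential $u$ we have $B(y,y)=2y^2(f'+f^2/2-u)$. So the relation between $y$ and $u$ says that $y$ is isotropic, and it implies $Ly=0$.

**Theorem 3.1.** *Let $u=u_0-\frac32(\log Q)''$, where $u_0$ and $Q\not\equiv0$ are holomorphic in a domain. Let $y\not\equiv0$ be meromorphic and isotropic there. Then vortices placed at the zeros and poles of $y$, with circulation equal to the order $\Gamma$ of $y$, are at rest. At a point where $Q$ has multiplicity $\nu\ge0$ we have*
$$\Gamma(\Gamma-2)=3\nu.\tag{8}$$
*Locally $yQ=P^2$ with $P$ holomorphic. If $P$ and $Q$ have only simple roots, these roots are distinct and carry circulations 2 and −1 respectively.*

**Proof.** The potential has the form $3\nu/(2\xi^2)+O(1)$, so (7) gives the first two assertions. The order of $yQ$ is $\Gamma+\nu=\Gamma(\Gamma+1)/3$, which is even and nonnegative. If $\nu=0$, then $\Gamma\in\{0,2\}$. If $\nu=1$, then $\Gamma\in\{-1,3\}$, and $\Gamma=3$ requires a double root of $P$. ∎

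In a flow of [1], the generating polynomials $P,Q$ of such an equilibrium give the solution $(\tilde P,\tilde Q)=(P^3,PQ)$ of the bilinear equation of that paper.

We now turn to periodic configurations. Let $z=e^x$ and
$$y=z^k(1-z)^\gamma\frac{P(z)^2}{Q(z)},\qquad \deg P=m,\quad \deg Q=n,\quad \gamma\in\{0,\tfrac12,\tfrac32\}.\tag{9}$$
The roots of $PQ$ are assumed simple and nonzero, and different from 1 if $\gamma\neq0$. Put $\kappa=k+\gamma+2m-n$. Formula (9) describes $m$ rows of vortices of circulation 2 and $n$ rows of circulation −1 in the flow
$$W=\frac{k+\kappa}2+\frac\gamma2\coth\frac x2 .$$
This is a uniform stream together with a fixed row of circulation $\gamma$. The equilibrium equations are
$$\sum_{j\ne l}\frac{\Gamma_j}{z_l-z_j}+\frac k{z_l}+\frac\gamma{z_l-1}+\frac{\Gamma_l}{2z_l}=0,$$
and we call their solutions *equilibria of type $(m,n)$*. For $\gamma=0$ this is the flow of [1] with $R=z^2$, $U=2kz$.

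In an equilibrium the function $u+\frac32(\log Q)''$ is rational in $z$ and has no pole except possibly at $z=1$. Its values at $0$ and $\infty$ are $k^2/2$ and $\kappa^2/2$. With (7) this gives $u=u_0-\frac32(\log Q)''$, where
$$u_0=\frac{k^2}2\quad(\gamma=0),\qquad u_0=\frac{k^2-\kappa^2z}{2(1-z)}-\frac{3z}{8(1-z)^2}\quad(\gamma\ne0).\tag{10}$$
For $\gamma=0$ it also gives $\kappa^2=k^2$. Let $L_0$ be the operator with potential $u_0$. For both $L-\lambda$ and $L_0-\lambda$, the exponents at $z=0$ and $z=\infty$ are the roots of $g_0(p)=\lambda$ and $g_\infty(q)=\lambda$, where
$$g_0(p)=p^3-k^2p,\qquad g_\infty(q)=q^3-\kappa^2q.$$

We need Levelt's theorem [18, Proposition 3.3 and Theorem 3.5]: *if two invertible matrices have no common eigenvalue and their difference has rank one, then they generate an irreducible group, and their characteristic polynomials determine them up to simultaneous conjugation.*

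**Theorem 3.2.** *For every complex $k$, the configuration (9) is an equilibrium if and only if its potential $u$ is obtained from $u_0$ by a finite chain of admissible elementary transformations.*

**Proof.** Each transformation adds to the potential the derivative of an element of $\mathcal K$, and so creates no residues. This proves sufficiency. For necessity we construct an operator $S$ to which Theorem 2.2 applies.

*Local monodromy.* The potential is regular at the roots of $P$. At a root of $Q$ we have $f=-1/\xi+O(\xi)$, and hence $u=\frac3{2\xi^2}+\sum_{j\ge1}u_j\xi^j$. A series $\sum_{s\ge-1}c_s\xi^s$ lies in $E_\lambda$ if
$$(s+1)(s-1)(s-3)c_s=\lambda c_{s-3}+\sum_{j\ge1}(2s-4-j)u_jc_{s-2-j}.$$
For $s=0$ this gives $c_0=0$. The right side then vanishes for $s=\pm1$ and $s=3$. So, for every $\lambda$, all solutions are meromorphic there with at most simple poles.

For $\gamma\ne0$, the exponents of both operators at $x=0$ are $\frac12,1,\frac32$. No logarithm occurs, because a term $e/x$ in the potential contributes $-(2s-1)e\,x^{s-2}$ to $Lx^s$, and this vanishes for $s=\frac12$. Thus the monodromy $M_1$ at $z=1$ is conjugate to $\operatorname{diag}(-1,1,-1)$.

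*Global monodromy.* We discard countably many $\lambda$. For the remaining ones the exponents at $0$ are distinct modulo integers, and so are those at $\infty$. For $\gamma\ne0$ we also arrange that no difference $q-p$ lies in $\frac12+\mathbb Z$.

Let $M_0$ be the monodromy at $z=0$. For $\gamma=0$ it generates the monodromy group and is diagonalizable. For $\gamma\ne0$, Levelt's theorem applies to $M_0$ and $-M_1M_0$. In both cases there is an isomorphism $C:\ker(L_0-\lambda)\to\ker(L-\lambda)$ that commutes with monodromy.

*The intertwining operator.* Write $C\psi=a_0\psi+a_1\psi'+a_2\psi''$. By Cramer's rule, each $a_i$ is a determinant of solutions and their derivatives, divided by a constant Wronskian. The $a_i$ are single-valued in $z$.

The map $C$ preserves exponents at $0$ and $\infty$, and the three exponents at each point sum to zero. So the $a_i$ are bounded there. Their poles at $z=1$ and at the roots of $Q$ have orders bounded independently of $\lambda$. Hence they lie in a fixed finite-dimensional subspace of $\mathcal K$.

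The condition that $L_0-\lambda$ divide $(L-\lambda)\sum a_iD^i$ on the right is therefore a finite homogeneous linear system with coefficients polynomial in $\lambda$. It has a nonzero solution for infinitely many $\lambda$, so it has a nonzero solution polynomial in $\lambda$. Replacing $\lambda^j$ by a right factor $L_0^j$, we obtain $S\ne0$ with $LS=SL_0$.

*Normalization.* The operator $S^\dagger S$ commutes with $L_0$. For $\gamma\ne0$ it commutes with an irreducible monodromy group, so it is a scalar on $\ker(L_0-\lambda)$ for generic $\lambda$. Writing it as a combination of the operators $D^iL_0^j$ with $i\le2$, we see that it is a polynomial in $L_0$.

For $\gamma=0$ we have $L_0=g_0(D)$, so $S^\dagger S$ has constant coefficients. Being self-adjoint, it equals $h_1(-D)h_1(D)$ for some polynomial $h_1$. Choose $h_2\ne0$ so that $h_1h_2$ is a polynomial in $g_0$, and replace $S$ by $Sh_2(D)$. Theorem 2.2 now applies in both cases. ∎

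The substitution $\zeta=\cosh x$ turns configurations symmetric under $x\mapsto-x$ into equilibria in the Jacobi flows of [1], with
$$R=1-\zeta^2,\qquad \frac UR=\frac{\gamma_+}{\zeta-1}+\frac{\gamma_-}{\zeta+1}.$$
Here $\gamma_\pm$ are the circulations at $x=0$ and $x=i\pi$, where vortices are at rest by symmetry. So Theorem 3.2 also covers these flows for $\gamma_+\in\{-1,0,\frac12,\frac32,2\}$ and $\gamma_-\in\{-1,0,2\}$.

## 4. Hermite, trigonometric and Gegenbauer polynomials in two-species equilibria

### 4.1. The quadrupole flow

Let $W=-2x$, which is the Hermite flow of [1] up to scaling. Fix $M\ge1$ and put $d=2M$. The function $y_0=e^{-x^2}H_M(x)^2$ is isotropic for $u_0=2x^2-2(d+1)$.

The polynomials $G_j=2^{-3j/2}H_j(\sqrt2x)$ are monic. With $\mathcal N=xD-\frac14D^2$ they satisfy $\mathcal NG_j=jG_j$, $DG_j=jG_{j-1}$ and $(x-\frac14D)G_j=G_{j+1}$. Expanding both sides, one verifies that
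$$e^{x^2}L_0e^{-x^2}=8(x-\tfrac14D)(\mathcal N-d)-2(\mathcal N-d)D.$$
This operator sends $G_j$ to $8(j-d)G_{j+1}+2j(d+1-j)G_{j-1}$. Hence
$$\phi=e^{-x^2}\sum_{j=0}^dc_jG_j(x),\qquad c_d=1,\tag{11}$$
is an eigenfunction with eigenvalue $\lambda$ whenever
$$8(j-1-d)c_{j-1}+2(j+1)(d-j)c_{j+1}=\lambda c_j,\qquad 0\le j\le d,\quad c_{-1}=c_{d+1}=0.$$
The matrix of this system is tridiagonal with zero diagonal, and its opposite off-diagonal entries have negative products. So its eigenvalues are simple and have the form $0,\pm i\mu_1,\dots,\pm i\mu_M$ with $\mu_j>0$.

**Theorem 4.1.** *Let $1\le\ell\le M$. Choose $\ell$ distinct nonzero eigenvalues, no two of them opposite, and take the seeds (11). Then*
$$Q=e^{2\ell x^2}\det\Bigl(\int_x^{+\infty}\phi_i\phi_j\,dt\Bigr)$$
*is a polynomial, and $Ty_0=e^{-x^2}P^2/Q$ with a polynomial $P$. Their degrees are*
$$\deg Q=\ell(4M+2-3\ell),\qquad \deg P=(2\ell+1)M-\frac{\ell(3\ell+1)}2.$$
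*The zeros and poles of $Ty_0$ form an equilibrium in the flow $W=-2x$, with circulations given by Theorem 3.1. For $\ell=1$, at least $(4M-1)/5$ of the vortices have odd circulation.*

**Proof.** The entry $\Omega_{ij}=B(\phi_i,\phi_j)/(\lambda_i+\lambda_j)$ is $e^{-2x^2}$ times a polynomial, so it equals $-\int_x^{+\infty}\phi_i\phi_j\,dt$.

The coefficient $c_{d-j}$ is a polynomial in $\lambda$ of degree exactly $j$. By Vandermonde's formula, the span of the polynomials $e^{x^2}\phi_i$ has a basis with degrees $d,d-1,\dots,d-\ell+1$. Hence $\det(e^{t_j^2}\phi_i(t_j))$ is $\prod_{i<j}(t_i-t_j)$ times a polynomial whose top part is a nonzero multiple of $(t_1\cdots t_\ell)^{d-\ell+1}$. Andréief's identity gives
$$e^{-2\ell x^2}Q=\frac1{\ell!}\int_{[x,\infty)^\ell}\bigl(\det\phi_i(t_j)\bigr)^2dt.$$
Substitute $t_j=x+v_j/x$ and let $x\to+\infty$. We find that $Q$ is asymptotic to a nonzero multiple of $x^{2\ell(d-\ell+1)-\ell^2}$, which gives its degree.

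By Theorem 2.1, the function $Ty_0$ is nonzero and isotropic. It is $e^{-x^2}$ times a rational function, so Theorem 3.1 applies. The new potential is $2x^2-2(d+1-3\ell)+O(x^{-2})$. Comparison with $f'+f^2/2$ gives $2\deg P-\deg Q=d-3\ell$.

Let $\ell=1$. At a multiple root of $Q$ we have $\phi=0$ and $B(\phi,\phi)=0$, hence $\phi'=0$. A nonzero solution cannot have a triple zero, so the root of $Q$ has multiplicity 5. Thus $\nu\in\{1,5\}$ at every root of $Q$, and (8) gives $\Gamma\in\{-1,3,-3,5\}$. ∎

For example, $M=\ell=1$ gives, up to constant factors,
$$P=x+\beta,\qquad Q=x^3+2\beta x^2-\tfrac94x-\tfrac12\beta,\qquad \beta^2=-\tfrac32 .$$
This is an equilibrium of one vortex of circulation 2 and three vortices of circulation −1.

### 4.2. Vortex streets

Let $\gamma=0$, so that $L_0=g_0(D)$. For $N\ne0$ the roots of $g_0(p+N)=g_0(p)$ are $p=-N/2\pm s$, where $12s^2=4k^2-N^2$. They satisfy $27g_0(p)^2=\Delta(N)$, where
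$$\begin{gathered}\Delta(N)=(4k^2-N^2)(N^2-k^2)^2,\\ \Delta(N)-\Delta(N_1)=(N_1^2-N^2)\prod_\pm\bigl(3k^2-N^2\pm NN_1-N_1^2\bigr).\end{gathered}\tag{12}$$

Assume that $12k^2$ is not a positive integer; the value $k=0$ is allowed. For each integer $j\ge1$, fix a root $p_j=-j/2+s_j$ corresponding to $N=j$, and put $\lambda_j=g_0(p_j)$. By (12) we have $s_j\ne0$, $\lambda_j\neq0$, and $\lambda_i\ne\pm\lambda_j$ for $i\ne j$.

For a finite set $I$ of positive integers, take the seeds $\phi_j=z^{p_j}(1+c_jz^j)$, $j\in I$. Then $Q_I=z^{-2\sum p_j}\tau$ is the polynomial
$$Q_I=\det_{i,j\in I}\left(\frac1{p_i+p_j}+\frac{c_iz^i}{p_i+p_j+i}+\frac{c_jz^j}{p_i+p_j+j}+\frac{c_ic_jz^{i+j}}{p_i+p_j+i+j}\right).\tag{13}$$
Cauchy's determinant formula shows that $Q_I(0)\ne0$, and that $\deg Q_I=2\sum_{j\in I}j$ if all $c_j\ne0$.

**Theorem 4.2.** *Let $\gamma=0$, and suppose that $12k^2$ is not a positive integer. Equilibria of type $(m,n)$ exist only for $n=2m$. Each of them is given, up to constant factors, by $Q=Q_I$ and $y=Tz^k$. Here $I$ is a uniquely determined set of distinct positive integers with sum $m$, and the constants $c_j\ne0$ are also unique.*

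*Conversely, for every such $I$, all $(c_j)$ outside a proper algebraic subset give an equilibrium of type $(m,2m)$.*

Thus the streets form one family for each partition of $m$ into distinct parts. The dimension of a family is the number of parts.

**Proof.** A seed that is a pure power $z^q$ leaves $u_0$ unchanged and multiplies $z^p$ by $(p-q)/(p+q)$. Suppose that all seeds except $\phi_j$ are replaced by pure powers $z^{p_i}$ or $z^{p_i+i}$. By the composition rule we are left with a one-seed transformation, whose determinant is proportional to
$$\frac1{2p_j}+\frac t{s_j}+\frac{t^2}{2(p_j+j)},\qquad t=bc_jz^j,\quad b\ne0.\tag{14}$$
This quadratic in $t$ has distinct nonzero roots, since $p_j(p_j+j)=s_j^2-j^2/4\ne s_j^2$.

*Every equilibrium has the stated form.* Expand its potential as $u=k^2/2+\sum_{l\ge1}u_lz^l$. Then
$$Lz^q=g_0(q)z^q-\sum_{l\ge1}(2q+l)u_lz^{q+l}.$$
We have $g_0(p_j+i)\ne\lambda_j$ for $0<i<j$. So a solution of $L\psi=\lambda_j\psi$ of the form $z^{p_j}$ times a power series with constant term 1 can exist only if
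$$2s_ju_j=F_j(u_1,\dots,u_{j-1}),\tag{15}$$
where $F_j$ is a polynomial depending only on $j$ and $k$.

For the operator $S$ from Theorem 3.2, write $Sz^p=z^{p+e}(\sigma(p)+O(z))$ with a polynomial $\sigma\not\equiv0$. The relation $LS=SL_0$ forces $e=0$. Since the $p_j$ are distinct, (15) holds for all but finitely many $j$. Let $I$ be the set of exceptions.

Consider the potential $\tilde u=u_0-\frac32(\log Q_I)''$ with arbitrary $c_j$. It satisfies (15) for every $j\notin I$, because $Tz^{p_j}$ is a solution of the required form up to a nonzero factor. The determinant $Q_I$ is a polynomial in the quantities $c_iz^i$. Hence, by (14), for $j\in I$ the coefficient $\tilde u_j$ is a nonzero multiple of $c_j$ plus a polynomial in the $c_i$ with $i<j$.

We can therefore choose the $c_j$ successively, and in only one way, so that $\tilde u_j=u_j$ for $j\in I$. Induction using (15) then gives $\tilde u=u$, so $Q$ is proportional to $Q_I$. If some $c_j$ were zero, the seed $\phi_j$ could be removed after rescaling the other constants, and (15) would hold for this $j$. So all $c_j$ are nonzero. Any other index set representing $u$ with nonzero constants contains $I$ and has the same sum, so it equals $I$.

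The kernel of $L_0$ is spanned by $1,z^{\pm k}$, or by $1,x,x^2$ when $k=0$. Since $2k$ is not a nonzero integer, the form of $y$ forces $y\propto Tz^k$. For the same reason, $\kappa=\pm k$ and $\kappa-k\in\mathbb Z$ give $\kappa=k$. Thus $n=2m$.

*The converse.* The function $Tz^k$ is isotropic. The rational function $z^{-k}Tz^k$ has finite nonzero limits at $0$ and $\infty$, where the seeds become pure powers. By Theorem 3.1 it equals $P^2/Q_I$ with $\deg P=m$. It remains to find one choice of constants for which $P$ and $Q_I$ have simple roots.

Put $c_i=\varepsilon^{i^2}$, fix $j\in I$, substitute $z=\varepsilon^{-j}\zeta$, and let $\varepsilon\to0$. After normalization, every seed except $\phi_j$ tends to a pure power of $\zeta$. By (14), $Q_I$ has $2j$ simple roots of size $\varepsilon^{-j}$ for small $\varepsilon$.

Up to a monomial factor, the limit of $P^2$ is also a quadratic in $\zeta^j$ with nonzero extreme coefficients. By Theorem 3.1 it is a square, so $P$ has $j$ simple roots of the same size. As $j$ runs over $I$, this accounts for all roots of both polynomials. ∎

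For $I=\{1\}$, formula (14) gives a street with three vortices per period, a case studied in [19].

### 4.3. A stream with a fixed row of vortices

Let $\gamma\in\{\frac12,\frac32\}$. Then $\delta=\kappa-k=\gamma+2m-n$ lies in $\frac12+\mathbb Z$. A direct substitution of (10) gives
$$(1-z)^{1/2}(L_0-\lambda)(1-z)^{1/2}=g_0(D)-\lambda-z\bigl(g_\infty(D+\tfrac12)-\lambda\bigr).\tag{16}$$
So the eigenvalue problem is a ${}_3F_2$ equation for every $\lambda$.

We call $(p,q)$ a *pair at $\lambda$* if $g_0(p)=g_\infty(q)=\lambda$, and we call $N=q-p$ its *step*. The pairs with a given step $N\ne0$ are determined by
$$3Np^2+(3N^2+k^2-\kappa^2)p+N^3-\kappa^2N=0.\tag{17}$$
From now on $k$ is transcendental, which excludes only countably many velocities. At $\lambda=0$, the only pairs with step in $\frac12\mathbb Z$ are then $\pm(k,\kappa)$ and $(0,0)$.

**Lemma 4.3.** *For $N\in\frac12+\mathbb Z$ the roots of (17) are distinct. If a pair at $\lambda\ne0$ has such a step, then no other pair at $\lambda$ has its step in $\frac12\mathbb Z$.*

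**Proof.** The sum and product of the roots $p_\pm$ of (17) are polynomials in $k$ over $\mathbb Q$. Their leading terms are $\Sigma\sim ck$ and $\Pi\sim-k^2/3$, where $c=2\delta/(3N)$. Consider
$$(p_+-p_-)^2=\Sigma^2-4\Pi,\qquad \frac{g_0(p_+)-g_0(p_-)}{p_+-p_-}=\Sigma^2-\Pi-k^2,$$
$$g_0(p_+)+g_0(p_-)=\Sigma(\Sigma^2-3\Pi-k^2).$$
These have leading coefficients $c^2+\frac43$, $c^2-\frac23$ and $c^3$. As $c$ is a nonzero rational number, none of the three expressions vanishes. This proves the first claim. It also excludes a second pair $(p_1,q_1)$ with step $N_1=\pm N$. If $N_1=0$, then $p_1=0$ and $\lambda=0$.

In the remaining case, $p$ and $p_1$ are integral over $\mathbb Q[k]$. So the specialization $k\mapsto-\delta/2$ extends to them. It makes $g_\infty=g_0$, and (12) gives $3\delta^2/4=N^2\pm NN_1+N_1^2$. After multiplication by 16, the left side is odd and the right side is divisible by 4. This is a contradiction. ∎

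A *mode* is a pair with step in $\{\frac12,\frac32,\dots\}$. There are two modes for each step. By (16), a mode gives the eigenfunction
$$\phi=z^p(1-z)^{1/2}\sum_{j=0}^{N-1/2}a_jz^j,\qquad a_0=1,\quad \frac{a_{j+1}}{a_j}=\frac{g_\infty(p+j+\frac12)-\lambda}{g_0(p+j+1)-\lambda}.\tag{18}$$
The lemma and the list of pairs at zero show that no denominator vanishes and that $a_{N-1/2}\ne0$.

Exactly one mode, denoted by $o$, has $\lambda=0$. It is $(k,\kappa)$ for $\delta>0$ and $(-k,-\kappa)$ for $\delta<0$. Its eigenfunction is isotropic, since the constant $B(\phi_o,\phi_o)$ is $z^{\pm2k}$ times a rational function. By Clausen's formula, the sum in (18) is in this case proportional to the square of the Gegenbauer polynomial $C^{(p+1/2)}_{N-1/2}(\sqrt{1-z})$.

For distinct modes we have $\lambda_i\ne\pm\lambda_j$ by Lemma 4.3. So for a finite set $I$ of modes, (2) defines all entries $\Omega_{ij}$ except $\Omega_{oo}$. We define $\Omega_{oo}$ by termwise integration of $\phi_o^2$; this is its only quasi-rational primitive. Each $\Omega_{ij}$ is $z^{p_i+p_j}$ times a polynomial of degree $N_i+N_j$. By Cauchy's formula,
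$$Q_I=z^{-2\sum p_i}\det\Omega$$
is a polynomial of degree $\sum_{i\in I}2N_i$ with $Q_I(0)\ne0$.

**Theorem 4.4.** *Let $k$ be transcendental and $\gamma\in\{\frac12,\frac32\}$. Every equilibrium of type $(m,n)$ has $Q\propto Q_I$ for a set $I$ of modes such that $\sum_{i\in I}2N_i=n$, and $o\in I$ if and only if $\delta<0$. Moreover, $y\propto T\phi_o$ for $\delta>0$ and $y\propto\eta_o$ for $\delta<0$.*

*Conversely, for every such $I$ the zeros and poles of this $y$ in $\mathbb C\setminus\{0,1\}$ are at rest. They form an equilibrium of type $(m,n)$ whenever $Q_I(1)\ne0$ and $P$, $Q_I$ have simple roots.*

*In particular, the number of equilibria is at most the coefficient of $t^n$ in*
$$\frac{t^{|\delta|-\delta}}{1+t^{2|\delta|}}\prod_{j\ge1}(1+t^{2j-1})^2 .$$

**Proof.** *Eigenfunctions of $L_0$.* Suppose that $L_0$ has a quasi-rational eigenfunction with eigenvalue $\lambda$. The monodromy is then reducible, so by Levelt's theorem some pair at $\lambda$ has its step in $\frac12+\mathbb Z$. The eigenfunction has no poles in $\mathbb C^*$ and vanishes at $z=1$. Hence its own exponents at $0$ and $\infty$ form a pair with positive step in $\frac12\mathbb Z$. By Lemma 4.3 and the list of pairs at zero, this pair is a mode and the eigenfunction is a multiple of (18).

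*Eigenfunctions after one step.* Let $L_1$ be obtained from $L_0$ with one mode $(p,q)$ of eigenvalue $\lambda$. Let $\chi$ be a quasi-rational eigenfunction of $L_1$ with eigenvalue $\pm\lambda$, assumed isotropic if $\lambda=0$. We claim that $\chi$ is a multiple of $\eta=\phi/\tau$.

By Theorem 2.1 and continuity in $\mu$, the local monodromy of $L_1-\mu$ is an involution at $z=1$ and is trivial at the other points of $\mathbb C^*$. So the exponents of $\chi$ form a pair with step in $\frac12\mathbb Z$. The pair $(0,0)$ is impossible, because then $B(\chi,\chi)$ tends to $-k^2\chi(0)^2\ne0$ as $z\to0$. If the pair is $(-p,-q)$, then $\chi\propto\eta$; otherwise a combination of $\chi$ and $\eta$ would produce another pair with step in $\frac12+\mathbb Z$.

Suppose that the pair is $(p,q)$. Around any point of $\mathbb C^*$, the functions $\chi$ and $\eta$ are multiplied by the same sign. Using the projector onto this eigenspace of the local monodromy, extend $\chi$ to a holomorphic family $\chi_\mu$ of eigenfunctions with that sign. Then $B(\chi_\mu,\eta)$ is single-valued, and
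$$B(\chi_\mu,\eta)'=(\mu-\lambda)\chi_\mu\eta.$$
So $\chi_\mu\eta\,dx$ has no residue at the point for $\mu\ne\lambda$, and by continuity the same is true of $\chi\eta\,dx$.

By the residue theorem, the rational function $\chi\eta$ takes the same nonzero value at $z=0$ and $z=\infty$. Evaluating the constant $B(\chi,\eta)$ at these two points, we get $3p^2-k^2=3q^2-\kappa^2$. This says that $p$ is a double root of (17), contrary to Lemma 4.3. The claim follows.

*The form of an equilibrium.* Take $S\ne0$ of least order with $LS=SL_0$. As in Theorem 3.2, $S^\dagger S=h(L_0)$. By minimality, the first alternative of Theorem 2.2 never occurs while $S$ is being factored.

Let $\lambda_0$ be any root of $h$, and split off the first step at $\pm\lambda_0$. Its seed is a mode. If $\lambda_0$ were still a root of $h/(\lambda_0^2-\lambda^2)$, we could take the second step at $\pm\lambda_0$ too. By the claim, its seed would be $\eta$, with primitive $-1/\tau$. This step leads back to $u_0$, contradicting minimality.

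Hence the steps have pairwise different values of $\lambda_i^2$. Each seed is therefore the image, under the preceding steps, of a quasi-rational eigenfunction of $L_0$. By the composition rule, $u=u_0-\frac32(\log Q_I)''$ for a set $I$ of modes, and so $Q\propto Q_I$.

The function $y$ has exponent $k$ at $z=0$. If $o\notin I$, then $T^{-1}y$ is a multiple of $\phi_o$, which forces $\delta>0$. If $o\in I$, perform the step with $o$ first and undo all the others. The claim shows that $y$ becomes a multiple of $\phi_o/\Omega_{oo}$, which forces $\delta<0$. In this case $y\propto\eta_o$, since the two solutions have the same exponent at $z=0$.

*The converse.* The stated $y$ is nonzero and isotropic by Theorem 2.1, and it equals $z^k(1-z)^{1/2}$ times a rational function. Its exponents at $0$ and $\infty$ are therefore $k$ and $\kappa$, and Theorem 3.1 applies. If $Q_I(1)\ne0$, then by (7) its exponent $\gamma_1$ at $z=1$ is $\frac12$ or $\frac32$. The equality $\gamma_1+2\deg P-n=\delta$ gives $\gamma_1=\gamma$ and $\deg P=m$. Finally, the displayed series counts the allowed sets $I$. ∎

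For example, let $n=1$ and $\delta\ge\frac32$. The vortex of circulation −1 lies at $z=1+1/(2p)$, where $p$ is one of the two roots of
$$12p^2+(6+8k^2-8\kappa^2)p+1-4\kappa^2=0.$$

## 5. Conclusion

We have extended the determinantal description of vortex equilibria in a background flow from the circulation ratio −1 to the ratio −2. In the quadrupole flow this gives infinitely many explicit equilibria. For periodic configurations in a uniform stream, with or without a fixed row of circulation 1/2 or 3/2, the construction gives every equilibrium at every velocity. For nonresonant free streets we have determined all families and their dimensions.

We have not proved that the polynomials in Theorems 4.1 and 4.4 always have simple roots. A multiple root would give a merged vortex with circulation determined by (8), and a root of $Q_I$ at $z=1$ could change the circulation of the fixed row. For this reason the count in Theorem 4.4 is stated as an upper bound. No completeness is claimed in the quadrupole flow.
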